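# A short proof that Hausdorff dimension is definable in o-minimal families of metric spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Maříková and Walsberg proved that the Hausdorff dimension of a metric space definable in an o-minimal expansion of the real field depends definably on parameters, is infinite or lies in the field of powers, and equals the packing dimension. We give a short, elementary proof. It uses only the monotonicity and cell decomposition theorems, calculus and Fubini's theorem. It needs neither nonarchimedean measure theory nor any information about the topology of definable metric spaces.

## 1. Introduction

Fix an o-minimal expansion $\mathcal R$ of the real field. "Definable" means definable in $\mathcal R$ with parameters. The *field of powers* $\Lambda$ is the set of $r\in\mathbb R$ for which $x\mapsto x^r$ is definable on $(0,\infty)$. The structure $\mathcal R$ is *polynomially bounded* if every definable function $\mathbb R\to\mathbb R$ is $O(x^N)$ at $+\infty$ for some $N$.

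A family of metric spaces $(X_\alpha,d_\alpha)_{\alpha\in\mathbb R^l}$, with $X_\alpha\subseteq\mathbb R^n$, is *definable* if the set $\{(\alpha,x):x\in X_\alpha\}$ and the function $(\alpha,x,y)\mapsto d_\alpha(x,y)$ are definable. No continuity or separability is assumed.

**Theorem** (Maříková–Walsberg). *Let $(X_\alpha,d_\alpha)_{\alpha\in\mathbb R^l}$ be a definable family of metric spaces. Then the Hausdorff dimension $\dim_H(X_\alpha,d_\alpha)$ is a definable function of $\alpha$ with values in $\Lambda\cup\{\infty\}$. If $\mathcal R$ is polynomially bounded, this function takes only finitely many values. Moreover, the Hausdorff and packing dimensions of each $(X_\alpha,d_\alpha)$ agree.*

### Previous proofs

Walsberg [11] proved the assertions about Hausdorff dimension for $\mathbb R_{\mathrm{an}}$, using the Comte–Lion–Rolin theorem on volumes of subanalytic sets [1]. The general case is Theorem 1.1 of Maříková and Walsberg [5]. The journal version [6] adds the equality with packing dimension.

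Both versions rest on two substantial results. One is Walsberg's dichotomy [11, 12]: a definable metric space either contains an infinite definable discrete set or is definably homeomorphic to a definable set with its Euclidean topology. The other is the Maříková–Shiota measure on nonarchimedean o-minimal fields [4]. I know of no other proof for general $\mathcal R$.

### What is new

The contribution of this paper is the proof, which differs from the earlier one in two main ways.

1. **Integration is replaced by a definable operation.** Integration does not preserve definability, but taking the weak $L^1$ norm in one variable does. Iterating it gives a definable function that approximates volume up to an arbitrarily small loss in the exponent (Lemma 1).

2. **The metric topology is never examined.** The mass distribution argument needs only that balls be Lebesgue measurable. We use the *essential* supremum of the local volume exponent. The points where it is exceeded form a definable null set, and deleting a coordinate handles this set by induction.

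The table compares the ingredients with those of [5].

| Ingredient of [5] | Replacement here |
|---|---|
| Saturated extension, Maříková–Shiota measure, inner and outer approximations (§4) | Lemma 1 |
| Pawłucki's Lipschitz cells [10], a lower-dimensional nonarchimedean measure and its invariance (§4) | Deleting a coordinate |
| Walsberg's dichotomy in families, the trivialization theorem, generic continuity of the exponent (§5) | Not needed |
| Miller's growth dichotomy and uniform asymptotics, quoted (§3) | Lemma 2, proved directly |
| A mass distribution principle, quoted (§2) | Lemma 4, proved directly |

Several ideas are borrowed. The plan of reading dimension from the volumes of small balls, and of replacing those volumes by a definable function, comes from [11, 5]. Slicing by level sets also appears in [4, 5]. Inequality (2) below is Kolmogorov's classical inequality for weak $L^1$. Lemma 2 and the ideas in its proof are due to Miller [8, 9]. Lemma 4 is the classical argument of Frostman and Billingsley; see [3, Ch. 2]. All of these are proved here in the form needed.

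## 2. Conventions and standard facts

**Measure.** We write $\lambda_n$ for Lebesgue outer measure on $\mathbb R^n$. The space $\mathbb R^0$ is a point of mass $1$.

**Dimensions.** Let $E$ be a subset of a metric space. Let $\mathcal H^s_\delta(E)$ be the infimum of $\sum_i(\operatorname{diam}U_i)^s$ over countable covers of $E$ by sets of diameter at most $\delta$. Throughout, $\inf\emptyset=\infty$. Put
$$\mathcal H^s(E)=\sup_{\delta>0}\mathcal H^s_\delta(E),\qquad \dim_H E=\inf\{s>0:\mathcal H^s(E)=0\}.$$
Covering by balls, as in [5], gives the same dimension.

Let $N(E,t)\le\infty$ be the least number of sets of diameter at most $t$ needed to cover $E$. The upper box dimension and the packing dimension are
$$\overline{\dim}_B E=\limsup_{t\to0^+}\frac{\log N(E,t)}{\log(1/t)},\qquad 
\dim_P E=\inf\Big\{\sup_j\overline{\dim}_B E_j: E=\bigcup_{j\ge1}E_j\Big\};$$
see [7, Ch. 4–5]. The empty set has dimension $0$.

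It follows directly from the definitions that $\dim_H\le\dim_P$. Both dimensions are monotone and invariant under isometry, and for both the dimension of a finite union is the maximum of the dimensions of its parts.

**O-minimality.** Suprema, infima, limits and derivatives in definable families are definable, since they are given by first-order formulas. We also use the monotonicity theorem, in the following form [2, Ch. 3 and 7].

**(M)** A definable function $(0,a)\to\mathbb R$ is $C^1$ on some interval $(0,\varepsilon)$ and has a limit in $[-\infty,\infty]$ at $0^+$.

Finally, we use the cell decomposition theorem: every definable set is a finite disjoint union of cells [2, Ch. 3]. It has the following immediate consequences.

**(C1)** Definable sets are Borel. A definable subset of $\mathbb R^n$ is null if and only if it has empty interior. In particular, being null is a definable condition in families.

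**(C2)** For a definable family of sets $A_p\subseteq(0,1)$, the function $p\mapsto\lambda_1(A_p)$ is definable.

**(C3)** Let $n\ge1$, and let $Y\subseteq\mathbb R^l\times\mathbb R^n$ be definable with every fibre $Y_\alpha$ null. Then $Y$ is a finite union of definable sets, on each of which deleting a suitable one of the last $n$ coordinates is injective.

To see these, note that cells are locally closed, hence Borel. For a cell $C\subseteq\mathbb R^l\times\mathbb R^n$ there are two possibilities. Either all its fibres $C_\alpha$ are open, or one of the last $n$ coordinates is, on $C$, a function of the preceding coordinates. In the second case deleting that coordinate is injective, and the fibres are null by Fubini. This gives (C1) and (C3). For (C2), add up the lengths of the fibres of the finitely many cells.

**Two abbreviations.** A function into $[0,\infty]$ is called definable if its restriction to the set where it is finite is definable. Call it *admissible* if

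- it is definable,
- its values lie in $\Lambda\cup\{\infty\}$, and
- its range is finite unless $\exp$ is definable.

The maximum of finitely many admissible functions is admissible. A polynomially bounded structure does not define $\exp$. So it suffices to prove that the two dimensions in the Theorem agree and are admissible functions of $\alpha$.

For $f:(0,1)\to[0,1]$, put
$$\operatorname{ord}_t f(t)=\lim_{t\to0^+}\frac{\log f(t)}{\log t}\in[0,\infty]$$
when the limit exists. The quotient is read as $\infty$ where $f(t)=0$.

## 3. Volumes in definable families

**Lemma 1.** *Let $(A_p)_{p\in P}$ be a definable family of subsets of $(0,1)^n$. There is a definable function $v:P\to[0,1]$ such that*
$$v(p)\le\lambda_n(A_p)\le(1-\theta)^{-n}\,v(p)^\theta\qquad\text{for all }p\in P\text{ and }0<\theta<1.\tag{1}$$

*Proof.* We use induction on $n$. For $n=0$, take $v(p)=\lambda_0(A_p)\in\{0,1\}$.

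Let $n\ge1$. Apply the induction hypothesis to the slices $A_{p,x}=\{y:(x,y)\in A_p\}$, where $x\in(0,1)$, to obtain a definable function $w(p,x)$. Set
$$m(p,u)=\lambda_1\{x\in(0,1):w(p,x)>u\},\qquad v(p)=\sup_{u>0}\,u\,m(p,u).$$
Both functions are definable by (C2).

Fix $p$ and drop it from the notation. Markov's inequality and Fubini's theorem give
$$v\le\int_0^1w(x)\,dx\le\int_0^1\lambda_{n-1}(A_x)\,dx=\lambda_n(A)\le1.$$
Since $m(u)\le\min(1,v/u)$, we also have
$$\int_0^1w(x)^\theta\,dx=\int_0^\infty\theta u^{\theta-1}m(u)\,du\le\int_0^\infty\theta u^{\theta-1}\min(1,v/u)\,du=\frac{v^\theta}{1-\theta}.\tag{2}$$
The last equality is trivial if $v=0$, and otherwise follows by splitting the integral at $u=v$. Hence
$$\lambda_n(A)=\int_0^1\lambda_{n-1}(A_x)\,dx\le(1-\theta)^{-(n-1)}\int_0^1w(x)^\theta\,dx\le(1-\theta)^{-n}v^\theta.\qquad\square$$

**Lemma 2.** *If $v:P\times(0,1)\to[0,1]$ is definable, then $r(p)=\operatorname{ord}_t v(p,t)$ exists for every $p$, and $r$ is admissible.*

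*Proof.* Fix $p$ and write $f(t)=v(p,t)$. If $f$ vanishes for all small $t$, then $r(p)=\infty$. Otherwise $f$ is positive and $C^1$ near $0$. By (M), the definable function $g(t)=tf'(t)/f(t)$ then has a limit at $0^+$. Since $|\log t|\to\infty$, l'Hôpital's rule gives
$$r(p)=\lim_{t\to0^+}g(t).$$
Thus $r$ exists everywhere and is definable.

Suppose $r(p)<\infty$. For each $x>0$,
$$\log\frac{f(xt)}{f(t)}=\int_1^x g(ut)\,\frac{du}{u}\longrightarrow r(p)\log x\qquad(t\to0^+).$$
Therefore
$$x^{r(p)}=\lim_{t\to0^+}\frac{v(p,xt)}{v(p,t)}.\tag{3}$$

Let $S$ be the definable set of finite values of $r$. By (3), the function $(x,s)\mapsto x^s$ is definable on $(0,\infty)\times S$. In particular, $S\subseteq\Lambda$. If $S$ is infinite, it has an interior point $s_0$. Then
$$\log x=x^{-s_0}\,\frac{\partial x^s}{\partial s}\Big|_{s=s_0}$$
is definable, and so is its inverse $\exp$. $\square$

**Corollary 3.** *Let $(A_{p,t})_{p\in P,\,0<t<1}$ be a definable family of subsets of $(0,1)^n$. Then $\operatorname{ord}_t\lambda_n(A_{p,t})$ exists and is an admissible function of $p$.*

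*Proof.* Take $v(p,t)$ from Lemma 1 and $r(p)$ from Lemma 2. Taking logarithms in (1) and dividing by $\log t<0$ gives
$$\theta\,r(p)\le\liminf_{t\to0^+}\frac{\log\lambda_n(A_{p,t})}{\log t}\le\limsup_{t\to0^+}\frac{\log\lambda_n(A_{p,t})}{\log t}\le r(p).$$
Let $\theta\to1$. $\square$

## 4. Mass distribution

In the next lemma, the topology of $d$ need have no relation to the Euclidean topology.

**Lemma 4.** *Let $d$ be a metric on a set $X\subseteq(0,1)^n$ whose balls $B(x,t)=\{y\in X:d(x,y)\le t\}$ are Lebesgue measurable. Suppose that $\phi(x)=\operatorname{ord}_t\lambda_n(B(x,t))$ exists for all $x\in X$. Let $E\subseteq X$ and $0<s<\infty$.*

*(a) If $\phi>s$ on $E$ and $\lambda_n(E)>0$, then $\dim_H(E,d)\ge s$.*

*(b) If $\phi<s$ on $E$, then $\dim_P(E,d)\le s$.*

*Proof.* (a) The set $E$ is the union of the sets
$$E_j=\{x\in E:\lambda_n(B(x,t))\le t^s\text{ for all }0<t\le1/j\},\qquad j\ge1.$$
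So some $E_j$ has positive outer measure.

Suppose $U\subseteq X$ has $d$-diameter at most $1/j$ and contains a point $x\in E_j$. Then $U\subseteq B(x,t)$ for every $t\ge\operatorname{diam}U$. Hence $\lambda_n(U)\le(\operatorname{diam}U)^s$; if the diameter is $0$, let $t\to0$. Summing over a countable cover of $E_j$ by such sets gives
$$\mathcal H^s(E)\ge\mathcal H^s_{1/j}(E_j)\ge\lambda_n(E_j)>0.$$

(b) The set $E$ is the union of the sets
$$F_j=\{x\in E:\lambda_n(B(x,t))\ge t^s\text{ for all }0<t\le1/j\},\qquad j\ge1.$$
Let $0<t\le1/j$. Points of $F_j$ at mutual distances greater than $2t$ have disjoint balls of radius $t$. These balls are measurable subsets of the unit cube, each of measure at least $t^s$, so there are at most $t^{-s}$ such points.

The balls of radius $2t$ about a maximal set of such points cover $F_j$. Thus $N(F_j,4t)\le t^{-s}$, and $\overline{\dim}_BF_j\le s$ for every $j$. $\square$

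## 5. Proof of the Theorem

Apply a semialgebraic bijection $\mathbb R\to(0,1)$ in each coordinate and transport the metrics. We may then assume that $X_\alpha\subseteq(0,1)^n$ for all $\alpha$. Dimensions of subsets of $X_\alpha$ are always taken with respect to $d_\alpha$.

We show by induction on $n$ that $\dim_HX_\alpha=\dim_PX_\alpha$ and that this is an admissible function of $\alpha$. If $n=0$, each space has at most one point and both dimensions are $0$. Let $n\ge1$.

**Step 1: the essential supremum.** The $d_\alpha$-balls $B_\alpha(x,t)$ form a definable family of subsets of $(0,1)^n$. By Corollary 3,
$$\phi_\alpha(x)=\operatorname{ord}_t\lambda_n(B_\alpha(x,t))\qquad(x\in X_\alpha)$$
is an admissible function of $(\alpha,x)$. Put
$$\sigma(\alpha)=\inf\big\{s\ge0:\{x\in X_\alpha:\phi_\alpha(x)>s\}\text{ is null}\big\},\qquad 
Y_\alpha=\{x\in X_\alpha:\phi_\alpha(x)>\sigma(\alpha)\}.$$
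By (C1), the function $\sigma$ and the family $(Y_\alpha)$ are definable.

Each $Y_\alpha$ is null. Indeed, it is empty if $\sigma(\alpha)=\infty$, and otherwise it is the union of the null sets $\{\phi_\alpha>\sigma(\alpha)+1/j\}$.

The function $\sigma$ is admissible. If $\exp$ is definable, then $\Lambda=\mathbb R$ and there is nothing more to check. Otherwise $\phi$ has finite range, so every value of $\sigma$ is $0$ or a value of $\phi$.

**Step 2: reduction to $Y_\alpha$.** For $0<s<\sigma(\alpha)$, the set $\{\phi_\alpha>s\}$ is not null, so Lemma 4(a) gives $\dim_HX_\alpha\ge s$. For $\sigma(\alpha)<s<\infty$, Lemma 4(b) gives $\dim_P(X_\alpha\setminus Y_\alpha)\le s$. Hence
$$\max\{\sigma(\alpha),\dim_HY_\alpha\}\le\dim_HX_\alpha\le\dim_PX_\alpha\le\max\{\sigma(\alpha),\dim_PY_\alpha\}.\tag{4}$$

**Step 3: deleting a coordinate.** By (C3), there are definable families $(C^1_\alpha),\dots,(C^k_\alpha)$ with $Y_\alpha=\bigcup_iC^i_\alpha$, and coordinate projections $\pi_i:\mathbb R^n\to\mathbb R^{n-1}$ such that $\pi_i$ is injective on every $C^i_\alpha$. Give $\pi_i(C^i_\alpha)\subseteq(0,1)^{n-1}$ the metric
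$$d^i_\alpha(\pi_ix,\pi_iy)=d_\alpha(x,y)\qquad(x,y\in C^i_\alpha).$$
For each $i$, this is a definable family of metric spaces, isometric to the spaces $(C^i_\alpha,d_\alpha)$.

By induction, $\dim_HC^i_\alpha=\dim_PC^i_\alpha$, and this function of $\alpha$ is admissible. Taking the maximum over $i$ gives the same conclusion for $Y_\alpha$. The two ends of (4) therefore agree, and
$$\dim_HX_\alpha=\dim_PX_\alpha=\max\{\sigma(\alpha),\dim_HY_\alpha\}$$
is admissible. $\blacksquare$

## 6. Remarks

**Nonseparable spaces need no separate treatment.** For the discrete metric on $(0,1)$, small balls are null. So $\phi=\sigma=\infty$, and the proof returns dimension $\infty$.

**The null set cannot be discarded.** Take a square in the plane with its Euclidean metric, and a disjoint segment with the metric $|x-y|^{1/3}$. Place the two pieces at a large constant distance from each other. Then $\sigma=2$ and $Y$ is the segment. The next stage of the induction finds the true dimension, $3$.

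**Lemma 1 loses only logarithms.** If $0<v(p)<1$, the choice $1-\theta=1/\log(e/v(p))$ in (1) gives
$$v(p)\le\lambda_n(A_p)\le e\,v(p)\,\big(\log(e/v(p))\big)^n.$$
Some loss is unavoidable. The semialgebraic set $\{(x,y)\in(0,1)^2:xy<p\}$ has area $p\log(e/p)$ for $0<p<1$. As $p\to0$, this is not within a constant factor of any semialgebraic function.
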